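\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\st}{\mathrm{st}}

\title{Optimal Data-Dependent Metric Compression\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of bits needed to store all distances among $n$ points in $\R^d$ up to a factor of $1\pm\epsilon$. If the distances lie in $[1,\Phi]$, the answer is
\[
\Theta\big(k\log(2+t/k)+\log n+\log\log\Phi\big)
\]
bits per point, where $t=\epsilon^{-2}\log(2+\epsilon^2n)$ and $k=\min\{d,n,t\}$. This holds for all $n$, $d$ and $\epsilon\le1/2$, once $\Phi$ exceeds a constant multiple of its least feasible value. The sketch is built in polynomial time, and is decompressed in polynomial time into a pointset in $\R^d$. We also consider the guarantee of the QuadSketch algorithm of Indyk, Razenshteyn and Wagner, which preserves the distances from any given point with good probability. For this guarantee and $\epsilon\ge n^{-0.49}$, we attain the optimal size in near-linear time.
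\end{abstract}

\section{Introduction}

Similarity search, clustering and many other tasks depend on a data set only through its pairwise distances. For such tasks the data can be replaced by a short bit string, called a \emph{sketch}, from which the distances can be read approximately. Two basic questions are how short the sketch can be, and how quickly it can be computed.

A \emph{data-oblivious} method encodes every point separately, for instance by projecting it to $O(\epsilon^{-2}\log n)$ dimensions~\cite{JL84} and rounding. If the distances range from $1$ to $\Phi$, this spends about $\log\Phi$ bits on each coordinate. \emph{Data-dependent} methods do much better. Indyk and Wagner~\cite{IW17,IW22} showed that both $O((d+\log n)\log(1/\epsilon)+\log\log\Phi)$ and $O(\epsilon^{-2}\log n+\log\log\Phi)$ bits per point suffice. The second bound is tight when $d=\Omega(\epsilon^{-2}\log n)$ and $\epsilon\ge n^{-0.49}$. Its construction time grows as $n^{1+\alpha}$ for a constant $\alpha>0$. The QuadSketch algorithm of Indyk, Razenshteyn and Wagner~\cite{IRW17} runs in near-linear time and returns an actual pointset, at the price of $O(d\log(d\log\Phi/\epsilon)+\log n)$ bits per point.

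More is known for the easier problem of \emph{additive} error in the unit ball. Alon and Klartag~\cite{AK17} found the optimal size in every dimension for $\epsilon\ge n^{-0.49}$. Jain~\cite{Jai26} recently closed their remaining gap for $\epsilon\ge2/\sqrt n$, by proving the sharp form of the Johnson--Lindenstrauss lemma. To our knowledge, no such characterization was available for relative error.

\paragraph{Our results.}
We give the optimal sketch size for relative error, in every dimension and for every accuracy. It improves on the best of the three bounds above by a factor that reaches $\log n$. We then show that the guarantee on distances in the main theorem of~\cite{IRW17} can be met with optimal size in near-linear time, for $\epsilon\ge n^{-0.49}$.

Both results use one simple algorithm, which we call TreeSketch. It stores a spanning tree with a rounded vector on every edge, and recovers a point by adding the vectors on its path from the root. Spanning tree codes are familiar from point cloud compression (e.g.,~\cite{MMG06}), and rounded displacements in a single-linkage hierarchy are the basis of~\cite{IW17,IW22}. Randomized rounding was applied to distance sketches in~\cite{AK17,IW22}. We add three ideas. First, each point \emph{inherits the error} of its nearest ancestor of larger scale, so that large errors cancel between nearby points. Second, we allow a small fraction of the pairs to fail, and store corrections for them. Third, we compute in near-linear time a tree whose quality for a pair $x,y$ improves with the rank of $y$ among the neighbors of $x$. From any given point, only a few distances then need high precision, and a few coordinates suffice for them.

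\section{Formal Statement of Results}\label{s:formal}

\paragraph{Preliminaries.}
The input is a set $X=\{x_1,\ldots,x_n\}\subset\R^d$, scaled so that its Euclidean distances lie in $[1,\Phi]$. Throughout, $n\ge2$, $\Phi\ge4$ and $0<\epsilon\le1/2$, and the numerical parameters are known to the decoder. Logarithms are in base $2$. We set
\[
t=\frac{\log(2+\epsilon^2n)}{\epsilon^2},\qquad k=\min\{d,n,t\},\qquad F=k\log\Big(2+\frac tk\Big).
\]
Sketch sizes are worst-case. Running times are expected, in the real RAM model with rounding, elementary functions and the usual linear algebra primitives. ``Polynomial'' means polynomial in $n,d,\log(1/\epsilon),\log\Phi$, and $\tilde O$ hides polylogarithmic factors in $n,d,1/\epsilon,\log\Phi$. An event has \emph{high probability} if it fails with probability at most $n^{-C}$, for a constant $C$ of our choice.

\paragraph{Maximum distortion.}
Our main theorem preserves all distances, and has no failure probability.

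\begin{theorem}\label{thm:main}
For all $n,d,\epsilon,\Phi$, one can compute in polynomial time a sketch of
\[ O\big(n(F+\log n+\log\log\Phi)\big) \]
bits, and decompress it in polynomial time into points $\tilde x_1,\ldots,\tilde x_n\in\R^d$ such that
\[ \norm{\tilde x_i-\tilde x_j}=(1\pm\epsilon)\norm{x_i-x_j}\qquad\text{for all }i,j\in[n]. \]
\end{theorem}

This size is optimal, even under a much weaker requirement.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that the following holds whenever $\Phi\ge Cn^{1/d}$. Suppose that for every $X$ and every $i$, a randomized sketch yields $(1\pm\epsilon)$-estimates of all the distances from $x_i$ with probability at least $1/2$. Then its size is $\Omega(n(F+\log n+\log\log\Phi))$ bits.
\end{theorem}

By a volume argument, every pointset has $\Phi\ge(n^{1/d}-1)/2$. The hypothesis therefore excludes only a constant-factor range of $\Phi$.

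For two examples, let $\Phi=\mathrm{poly}(n)$. If $d=\epsilon^{-2}=\sqrt n$, the optimal size is $\Theta(\log\log n)$ bits per coordinate. If $d=\epsilon^{-2}=n$, it is $\Theta(1)$ bits per coordinate. In both cases the bounds of~\cite{IRW17,IW22} give $\Theta(\log n)$.

\paragraph{Approximate nearest neighbors.}
Theorem~1 of~\cite{IRW17} preserves the distances from each given point with probability $1-\delta$, which suffices to find its approximate nearest neighbor. To state our bound for this setting, let $t^*=\epsilon^{-2}\log n$, $k^*=\min\{d,t^*\}$ and $F^*=k^*\log(2+t^*/k^*)$. If $\epsilon\ge n^{-0.49}$, then $F^*=\Theta(F)$.

\begin{theorem}\label{thm:ann}
Let $n^{-3}\le\delta\le1/2$. In time $\tilde O(nd+n\log\Phi)$ one can compute a sketch of
\[ O\Big(n\big(F^*+\log n+\log\log\Phi\big)+n\min\{d,\epsilon^{-2}\log(1/\delta)\}\log\log(4n)\Big) \]
bits, which yields estimates $\tilde d_{ij}$ such that for every $i\in[n]$,
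\[ \Pr\big[\forall_{j\ne i}\ \ \tilde d_{ij}=(1\pm\epsilon)\norm{x_i-x_j}\big]\ge1-\delta . \]
The sketch is unpacked within the same time bound, and each estimate then takes time $\tilde O(k^*+\log\Phi)$. If $\delta\ge2^{-\sqrt{\log n}}$, the last term of the size is $O(nF^*)$.
\end{theorem}

For such $\delta$ and for $\epsilon\ge n^{-0.49}$, this matches Theorem~\ref{thm:lower}. Theorem~\ref{thm:ann} returns distances rather than points. If points are wanted in near-linear time, the basic form of TreeSketch already subsumes Theorems~1 and~2 of~\cite{IRW17}.

\begin{theorem}\label{thm:basic}
Let $d_0=\min\{d,\log n\}$. In time $\tilde O(nd+n\log\Phi)$ one can compute a sketch of $O(n(d\log(d_0/\epsilon)+\log n+\log\log\Phi))$ bits and decompress it into points $\tilde x_i\in\R^d$, such that with high probability
$\norm{(\tilde x_i-\tilde x_j)-(x_i-x_j)}\le\epsilon\norm{x_i-x_j}$ for all $i,j$.
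\end{theorem}

Table~\ref{tbl} compares the bounds. We leave open whether optimal size and near-linear time can be had together for \emph{all} pairs. For $\epsilon\ge n^{-0.49}$, Theorem~\ref{thm:ann} with $\delta=n^{-3}$ comes within a factor of $O(\log\log n)$ in size.

\begin{table}[t]
\caption{Euclidean sketches with distortion $1\pm\epsilon$. Constant factors in the size are omitted, and $\delta$ is constant.}\label{tbl}
\begin{center}\small
\begin{tabular}{llll}
\hline
\textsc{Reference} & \textsc{Bits per point} & \textsc{Time in $n$} & \textsc{Distances}\\
\hline
\cite{IRW17} & $d\log(d\log\Phi/\epsilon)+\log n$ & near-linear & from one point, or all\\
\cite{IW22} & $(d+\log n)\log(1/\epsilon)+\log\log\Phi$ & $n^2$ & all\\
\cite{IW22} & $\epsilon^{-2}\log n+\log\log\Phi$ & $n^{1+\alpha}$ & all\\
Theorem~\ref{thm:main} & $F+\log n+\log\log\Phi$ (optimal) & polynomial & all\\
Theorem~\ref{thm:ann} & $F^*+\log n+\log\log\Phi$ & near-linear & from one point\\
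Theorem~\ref{thm:basic} & $d\log(d_0/\epsilon)+\log n+\log\log\Phi$ & near-linear & all\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{The Compression Scheme}\label{s:scheme}

Translate $X$ so that $x_1=0$. TreeSketch takes a precision parameter $\gamma\in(0,1/4]$ and a linear map $G:\R^d\to\R^m$, and encodes the vectors $a_i=Gx_i$. In the basic form, $G$ is the identity. The map $G$ is never stored.

\paragraph{Step 1: Spanning tree.}
Choose a spanning tree $T$ on $[n]$, rooted at $1$, and let $p(v)$ be the parent of $v$. The \emph{scale} of $v\ne1$, and of the edge above it, is the power of two $r_v$ with $r_v\le\norm{x_v-x_{p(v)}}<2r_v$. Put $r_1=\infty$. The \emph{stretch} $\st(i,j)$ is the length of the longest edge on the path from $i$ to $j$ in $T$, divided by $\norm{x_i-x_j}$.

A minimum spanning tree of a graph minimizes the longest edge on a path between any two vertices. In particular, a Euclidean minimum spanning tree has stretch at most $1$. Trees of bounded stretch are known as approximate Kruskal trees~\cite{CKL20,BL25}.

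\paragraph{Step 2: Anchors.}
The \emph{anchor} $q(v)$ of $v\ne1$ is its nearest ancestor with scale strictly larger than $r_v$. The \emph{chain} of $v$ is $v,q(v),q(q(v)),\ldots,1$. For $i\ne j$, let $P_{ij}$ be the set of vertices that lie on exactly one of the chains of $i$ and $j$, and let $R_{ij}=\max_{v\in P_{ij}}r_v$.

\paragraph{Step 3: Rounding.}
We define approximations $y_v$ and errors $e_v=y_v-a_v$ from the root down, starting with $y_1=0$. At $v\ne1$, form the vector
\[ u_v=a_v+e_{q(v)}-y_{p(v)}. \]
Round each of its coordinates independently to one of the two nearest multiples of $\gamma r_v/\sqrt m$, with the probabilities that preserve its expectation. Call the result $\Delta_v$, and set $y_v=y_{p(v)}+\Delta_v$. The rounding noise $s_v=\Delta_v-u_v$ satisfies
\begin{equation}\label{eq:inherit}
e_v=e_{q(v)}+s_v,\qquad \norm{s_v}\le\gamma r_v .
\end{equation}

\paragraph{The sketch.}
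For every $v\ne1$ we store $p(v)$, $\log r_v$ and $\Delta_v$. We also store the number $\sigma_v$ obtained by rounding $\norm{s_v}^2$ down to a multiple of $\epsilon\gamma^2r_v^2$.

\paragraph{Decompression.}
The vector $y_v$ is the sum of the stored vectors on the path from the root to $v$. The basic form outputs $\tilde x_v=y_v$. When $\gamma$ is much larger than $\epsilon$, the noise inflates distances, and we estimate $\norm{a_i-a_j}^2$ by
\[ E_{ij}=\norm{y_i-y_j}^2-\sum_{v\in P_{ij}}\sigma_v . \]
The decoder can compute $P_{ij}$ and $R_{ij}$, since they depend only on the tree and the scales.

\paragraph{Block TreeSketch.}
For Theorem~\ref{thm:ann} we run Step~3 several times on the same tree. The successive runs, called \emph{blocks}, have geometrically decreasing dimensions and increasing precisions. A query uses the first block that is precise enough for it.

\section{Proofs}\label{s:proofs}

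We use $C,c$ for positive absolute constants that may change between occurrences. Let $D_{ij}=\norm{x_i-x_j}^2$, $\mu=\log(2+\epsilon^2n)=\epsilon^2t$ and $\lambda=\log(2+n/k)$. Then
\begin{equation}\label{eq:params}
\log n\le3\epsilon t,\qquad \mu/3\le\lambda\le2\mu t/k .
\end{equation}
The first bound follows from $\log n\le\mu+2\log(1/\epsilon)\le3\mu/\epsilon$. For the second, the identity $n/k=(\epsilon^2n/\mu)(t/k)$ gives $2^\mu/\mu\le2+n/k\le2^\mu t/k$.

The function $x\log(2+t/x)$ is increasing in $x$, so $F\ge\log(2+t)\ge\log(1/\epsilon)$. Changing $k$, $t$ or $\epsilon$ by a constant factor changes $F$ by at most a constant factor.

We begin with two lemmas on the accuracy of TreeSketch.

\begin{lemma}\label{lmm:error}
For $i\ne j$, the number $R_{ij}$ is at most the largest scale of an edge on the path from $i$ to $j$ in $T$. In particular, $R_{ij}\le\st(i,j)\norm{x_i-x_j}$. Moreover,
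\[ \sum_{v\in P_{ij}}r_v\le4R_{ij},\qquad\sum_{v\in P_{ij}}r_v^2\le\tfrac83R_{ij}^2,\qquad\norm{e_i-e_j}\le4\gamma R_{ij}. \]
\end{lemma}
\begin{proof}
Let $R$ be the largest scale on the path, and delete from $T$ the edges of scale above $R$. Then $i$ and $j$ lie in one component. Its top vertex $w$ has $r_w>R$. Every other vertex of the component has scale at most $R$, so its anchor is in the component too. Hence both chains reach $w$ without leaving the component, and coincide from there on. This gives $R_{ij}\le R$.

The scales along a chain are distinct powers of two, which gives the bounds on the two sums. By~\eqref{eq:inherit}, $e_i-e_j=\sum_{v\in P_{ij}}\xi_vs_v$, where $\xi_v=1$ on the chain of $i$ and $\xi_v=-1$ on the chain of $j$. The last bound follows.
\end{proof}

\begin{lemma}\label{lmm:conc}
Fix $T$, $G$ and $i\ne j$, and let $\rho=\norm{a_i-a_j}$. Suppose that $4\gamma R_{ij}\le\theta\rho$, where $\theta\le1/10$. Then $|E_{ij}-\rho^2|\le\rho^2/4$ always, and for every $u\ge\epsilon/4$,
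\[ \Pr\big[|E_{ij}-\rho^2|\ge u\rho^2\big]\le2\exp\big(-u^2m/(2\theta^2)\big). \]
\end{lemma}
\begin{proof}
By Lemma~\ref{lmm:error}, $\norm{y_i-y_j}=(1\pm\theta)\rho$ and $\sum_{v\in P_{ij}}\gamma^2r_v^2\le\theta^2\rho^2/6$. This proves the first claim.

For the second, list $P_{ij}$ in the order in which Step~3 treats its vertices. Let $b_v=a_i-a_j+\sum_w\xi_ws_w$, where $w$ ranges over the vertices of $P_{ij}$ before $v$. Then $\norm{b_v}\le2\rho$. Expanding the square one term at a time gives
\[ \norm{y_i-y_j}^2=\rho^2+\sum_{v\in P_{ij}}\norm{s_v}^2+M,\qquad M=2\sum_{v\in P_{ij}}\xi_v\langle s_v,b_v\rangle . \]
Condition on all roundings before $v$. Then $b_v$ is fixed, and the coordinates of $s_v$ are independent, have mean zero, and lie in intervals of length $\gamma r_v/\sqrt m$. Applying Hoeffding's lemma to each $v$ in turn, we get for every real $\beta$
\[ \E e^{\beta M}\le\exp\Big(\frac{2\beta^2\rho^2}{m}\sum_{v\in P_{ij}}\gamma^2r_v^2\Big)\le\exp\Big(\frac{\beta^2\theta^2\rho^4}{3m}\Big). \]
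Hence $\Pr[|M|\ge u'\rho^2]\le2\exp(-3u'^2m/(4\theta^2))$ for all $u'>0$. Finally, $E_{ij}-\rho^2$ differs from $M$ by at most $\epsilon\theta^2\rho^2/6\le u\rho^2/100$. Take $u'=0.99u$.
\end{proof}

\subsection{Sketch Size and Running Time}

\begin{lemma}\label{lmm:size}
The tree and the scales take $\log n+\log\log\Phi+O(1)$ bits per vertex. The number $\sigma_v$ takes $\log(1/\epsilon)+O(1)$ bits, and $\Delta_v$ takes at most
\[ m\big(\log(1/\gamma)+4+\norm{a_v-a_{p(v)}}/r_v\big) \]
bits. Given $T$ and the vectors $a_v$, the sketch is built and unpacked in time $O(nd+n\log\Phi)$ plus time linear in its length.
\end{lemma}
\begin{proof}
The first two bounds are immediate. By Lemma~\ref{lmm:error}, $\norm{\Delta_v}\le\norm{a_v-a_{p(v)}}+r_v$. The integer vector $\zeta=\sqrt m\,\Delta_v/(\gamma r_v)$ has $\gamma\norm{\zeta}_1\le m\norm{\Delta_v}/r_v$. For each coordinate $\zeta_l$, write its sign, its $\lceil\log(1/\gamma)\rceil$ lowest bits, and the remaining quotient in unary. This takes at most $\log(1/\gamma)+3+\gamma|\zeta_l|$ bits, and we sum over $l$.

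To find $q(v)$, follow the chain of $p(v)$ until the scale exceeds $r_v$. This takes $O(\log\Phi)$ steps. The rest is one pass over the tree.
\end{proof}

Lemmas~\ref{lmm:error} and~\ref{lmm:size} have the following consequence.
\begin{quote}
$(*)$ With a minimum spanning tree and $\gamma=\epsilon/4$, the basic form preserves all distances up to $1\pm\epsilon$. It uses $d\log(1/\epsilon)+8d+\log n+\log\log\Phi+O(1)$ bits per point, as it does not need the numbers $\sigma_v$.
\end{quote}

For near-linear time we need a different tree. Define the \emph{rank} of $j\ne i$ with respect to $i$ as
\[ N_{ij}=\big|\{l\in[n]:\norm{x_i-x_l}\le\norm{x_i-x_j}\}\big|\ge2 . \]
The next proof uses a bound of Filtser et al.~\cite{FJL25} on the number of grid cells that meet a ball; see also~\cite{BCF25} for listing these cells. We include the short calculation.

\begin{lemma}\label{lmm:tree}
In time $\tilde O(nd+n\log\Phi)$ one can compute a spanning tree such that, with high probability, all $i\ne j$ satisfy
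\[ \st(i,j)\le C\big(1+d_0/\log N_{ij}\big)^{3/2}. \]
\end{lemma}
\begin{proof}
Using the identity or a scaled Gaussian projection, map the points to $x_i'\in\R^{h}$, with $h=O(d_0)$, so that with high probability $\norm{x_i-x_j}\le\norm{x_i'-x_j'}\le2\norm{x_i-x_j}$ for all $i,j$. We build a graph on $[n]$, starting from an arbitrary spanning tree. For every integer $1\le\ell\le\log n$ and every power of two $\rho\in[4,8\Phi]$, do the following.
\begin{enumerate}
\item Let $\beta=(\ell/(5h))^{3/2}$. Take a uniformly shifted cubic grid whose cells have diameter $\rho/\beta$, and put every point in the cell that contains it.
\item Sample every point independently with probability $\min\{1,C2^{-\ell}\log n\}$. Put each sampled point also in all cells within distance $\rho$ of it.
\item Connect the points put in each cell by a path.
\end{enumerate}
The output is a minimum spanning tree of this graph, with the lengths $\norm{x_i'-x_j'}$.

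Fix $i,j$. Consider $\ell=\lfloor\log N_{ij}\rfloor$ and the $\rho$ with $4\norm{x_i-x_j}\le\rho<8\norm{x_i-x_j}$. With high probability, some $l$ with $\norm{x_i-x_l}\le\norm{x_i-x_j}$ is sampled. Then $x_l'$ is within $\rho$ of both $x_i'$ and $x_j'$, so it is put in both of their cells. Thus the graph joins $i$ to $j$ by edges of length at most $\rho/\beta+2\rho$, and so does its minimum spanning tree. The original lengths are no larger, so $\st(i,j)\le8(2+1/\beta)$, as required.

To bound the time, rescale the cells to have side $1$. The expected number of cells within distance $\beta\sqrt h$ of a point is the volume of the $\beta\sqrt h$-neighborhood of $[0,1]^h$. With $\nu=\beta^{-4/3}$, this volume is at most
\[ e^{\nu\beta^2h}\int_{\R^h}e^{-\nu\,\mathrm{dist}(z,[0,1]^h)^2}dz=e^{\nu\beta^2h}\big(1+\sqrt{\pi/\nu}\big)^h\le e^{3\beta^{2/3}h}\le2^\ell . \]
The cells are listed by choosing one coordinate at a time, and backtracking when the accumulated squared distance is too large. Every surviving prefix extends to a listed cell, so this costs $O(h)$ time per cell. Each pair $(\ell,\rho)$ therefore contributes $\tilde O(n)$ expected time and edges.
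\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
With high probability, the tree of Lemma~\ref{lmm:tree} has stretch at most $S=C(1+d_0)^{3/2}$. Run the basic form with $\gamma=\epsilon/(4S)$, and apply Lemmas~\ref{lmm:error} and~\ref{lmm:size}.
\end{proof}

\subsection{Maximum Distortion}

This subsection proves Theorem~\ref{thm:main}. We use two standard estimates for a fixed unit vector $x\in\R^d$ (cf.~\cite{DG03}). If $G$ is an $m\times d$ matrix of independent $N(0,1/m)$ entries, and $\Pi$ is the projection on a uniformly random $m$-dimensional subspace, then for $0<u<1$,
\begin{equation}\label{eq:jl}
\Pr\big[|\norm{Gx}^2-1|\ge u\big]\le2e^{-u^2m/8},\qquad\Pr\big[\norm{\Pi x}^2\ge2m/d\big]\le e^{-m/7}.
\end{equation}
The following result of Jain is needed only to turn distance estimates into points efficiently.

\begin{lemma}[\cite{Jai26}]\label{lmm:jain}
There is a constant $C_0$ such that, given $n$ points in Euclidean space and $0<\eta\le1/2$, one can compute in polynomial time a linear map into dimension at most $C_0\eta^{-2}\log(2+\eta^2n)$ that preserves their squared distances up to $1\pm\eta$.
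\end{lemma}

Jain proves existence by a Brownian motion, and remarks that it can be discretized in the manner of~\cite{LM15}. Since we rely on the running time, we give a discrete version of that argument.

\begin{proof}
Suppose the current dimension $r$ exceeds the target. Let $w_1,\ldots,w_N$ be the normalized nonzero differences of the points, where we may assume $1\le N\le n^2$. Put $\tau=1/(r+N)$ and $b=C\sqrt{\log(2+n/r)/r}$. For large $C_0$ we have $b\le1/2$. We move a symmetric matrix $Q$, starting at $0$, subject to $-I\preceq Q\preceq I$ and to the linear constraints $|w_l^TQw_l|\le b$. We stop once at least $r/4$ eigenvalues equal $\pm1$, or at least $r^2/16$ linear constraints are tight.

Until then, consider the symmetric matrices $H$ that vanish on the $\pm1$ eigenspaces and have $w_l^THw_l=0$ for all tight $l$. They form a space of dimension at least $9r^2/32-r^2/16\ge r^2/5$. Choose $H$ uniformly from a Frobenius-orthonormal basis of this space. Let $\tau'\le\tau$ be maximal such that both $Q\pm\tau'H$ are feasible, and move to one of the two at random.

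A step with $\tau'<\tau$ creates a new tight constraint or a new eigenvalue $\pm1$ with probability at least $1/2$. So there are at most $2(r+N)$ such steps in expectation. Every other step raises $\norm{Q}_F^2$ by $\tau^2$ in expectation, while $\norm{Q}_F^2\le r$. The expected number of steps is thus at most $2r/\tau^2$, and the walk stops within $16r/\tau^2$ steps with probability at least $7/8$.

During these steps, $w_l^TQw_l$ is a martingale with increments at most $\tau$ and conditional variances at most $5\tau^2/r^2$. By Freedman's inequality it ends at $\pm b$ with probability at most $2e^{-b^2r/161}\le r^2/(128N)$, for large $C$. By Markov's inequality, with probability at least $3/4$ the walk stops with at least $r/4$ eigenvalues $\pm1$. Otherwise we restart it. One of the maps $(I\pm Q)^{1/2}$ then has rank at most $7r/8$, and preserves the squared distances up to $1\pm b$. Repeat until the target is reached. The values of $b$ are bounded by a geometric series whose sum is at most $\eta/2$ for large $C_0$.
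\end{proof}

\paragraph{Sketching algorithm.}
It suffices to achieve distortion $1\pm O(\epsilon)$. Passing to the span of $X$, we may assume $d\le n$. Fix a large constant $A\ge C_0$ and a small constant $\kappa\le1/10$, and put
\[ \theta=\kappa k/t,\qquad\gamma=\theta/8 . \]
In the \emph{high-dimensional case} $d>At$, let $G$ be Gaussian as in~\eqref{eq:jl}, with $m=\lceil At\rceil$. Note that here $k=t$. In the \emph{low-dimensional case} $d\le At$, let $G$ be the identity and $m=d$. In both cases $k\le m=O(k)$.

If $\theta^4\le\epsilon$ in the low-dimensional case, then $d\log(1/\epsilon)=O(F)$, and $(*)$ proves the theorem. In that case we therefore assume $\theta^4>\epsilon$.

Run TreeSketch with a minimum spanning tree of $X$. Let $\mathcal G$ be the event that $\norm{a_i-a_j}^2/D_{ij}\in[1/2,3/2]$ for all pairs. By~\eqref{eq:params} and~\eqref{eq:jl}, $\Pr[\mathcal G]\ge3/4$. On $\mathcal G$ we have $R_{ij}\le\norm{x_i-x_j}\le2\norm{a_i-a_j}$, so Lemma~\ref{lmm:conc} applies to every pair, and $E_{ij}>0$.

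Define the \emph{correction} $h_{ij}$ as $\epsilon^{-1}\ln(D_{ij}/E_{ij})$, rounded to an integer toward zero. Repeat the construction until $\mathcal G$ holds and $\sum_{i<j}|h_{ij}|\le4k^2$. Then append the nonzero corrections to the sketch. The decoder now knows, for every pair, the number
\[ \hat D_{ij}=E_{ij}e^{\epsilon h_{ij}}\in[e^{-\epsilon}D_{ij},\,e^{\epsilon}D_{ij}]. \]

\paragraph{Analysis.}
Suppose that $\mathcal G$ holds and $|h_{ij}|\ge h\ge1$. The ratios $E_{ij}/\norm{a_i-a_j}^2$ and $\norm{a_i-a_j}^2/D_{ij}$ lie in $[1/2,3/2]$, where $|\ln x|\le2|x-1|$. So one of them differs from $1$ by at least $u=h\epsilon/4$, and necessarily $u\le1/2$. For the first ratio we use Lemma~\ref{lmm:conc}, noting that by~\eqref{eq:params},
\[ \frac{\epsilon^2m}{\theta^2}\ge\frac{\mu t}{\kappa^2k}\ge\frac{\lambda}{2\kappa^2}. \]
The second ratio matters only in the high-dimensional case. There we use~\eqref{eq:jl} and $\epsilon^2m\ge A\mu\ge A\lambda/2$. For suitable $A$ and $\kappa$, we obtain $\Pr[\mathcal G\text{ and }|h_{ij}|\ge h]\le4\cdot2^{-4\lambda h}$. Summing over $h$ gives
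\[ \E\big[\mathbf 1_{\mathcal G}|h_{ij}|\big]\le2\cdot2^{-2\lambda}\le2k^2/n^2 . \]
Summing over the pairs and applying Markov's inequality, we see that each attempt succeeds with probability at least $1/2$.

Write the nonzero corrections in unary with their signs, and write the gaps between their positions in a self-delimiting binary code. There are at most $4k^2$ gaps, with sum at most $n^2$. By concavity, this takes $O(k^2\log(2+n/k))=O(nk)$ bits. By Lemma~\ref{lmm:size}, the vectors $\Delta_v$ and the numbers $\sigma_v$ take $O(m\log(1/\gamma)+\log(1/\epsilon))=O(F)$ bits per point. Together with the tree, this is the claimed size.

\paragraph{Decompression algorithm.}
View $\R^d$ as a subspace of $\R^{d+n}$. The decoder finds $z_1,\ldots,z_n\in\R^{d+n}$, of norm at most $2\Phi$, such that for all $i\ne j$,
\begin{align}
e^{-2\epsilon}\hat D_{ij}\le\norm{z_i-z_j}^2&\le e^{2\epsilon}\hat D_{ij},\label{eq:sdp1}\\
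\norm{(z_i-z_j)-(y_i-y_j)}^2&\le\theta^2\hat D_{ij}\qquad\text{(low-dimensional case only).}\label{eq:sdp2}
\end{align}
These constraints are linear in the Gram matrix of the $z_i$ together with the standard basis of $\R^d$, so they form a semidefinite program. The choice $z_i=x_i$ satisfies them with slack; for~\eqref{eq:sdp2}, Lemma~\ref{lmm:error} bounds the left side by $\theta^2D_{ij}/4$. Adding a small multiple of a new basis vector to each $x_i$ makes the Gram matrix positive definite. Hence the feasible region contains a ball of radius $(\epsilon\theta/(n\Phi))^{O(1)}$, and the ellipsoid method finds a solution in polynomial time~\cite{GLS88}. By~\eqref{eq:sdp1}, its distances are correct up to $1\pm O(\epsilon)$.

It remains to return to $\R^d$. In the high-dimensional case, apply Lemma~\ref{lmm:jain} with $\eta=\epsilon$. The resulting dimension is at most $C_0t<d$.

In the low-dimensional case, we reduce the dimension of only a small component of each vector. By $\theta^4>\epsilon$ and~\eqref{eq:params},
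\[ \theta^2d\ge\theta^2k=\theta^3t/\kappa\ge\epsilon t/\kappa\ge(\log n)/(3\kappa). \]
Let $V$ be a random subspace of $\R^d$ of dimension $\lceil\theta^2d\rceil$. By~\eqref{eq:jl}, with probability at least $1/2$ the projection of every $z_i-z_j$ on $V$ has squared norm at most $4\theta^2\norm{z_i-z_j}^2$. Resample $V$ until this holds. Let $U$ be the orthogonal complement of $V$ in $\R^d$, and write $z_i=z_i'+z_i''$ with $z_i'\in U$ and $z_i''\perp U$. Since $y_i-y_j\in\R^d$, the constraint~\eqref{eq:sdp2} bounds the component of $z_i-z_j$ orthogonal to $\R^d$. Therefore
\[ \norm{z_i''-z_j''}^2\le4\theta^2\norm{z_i-z_j}^2+\theta^2\hat D_{ij}\le7\theta^2\norm{z_i-z_j}^2 . \]
Apply Lemma~\ref{lmm:jain} to the points $z_i''$, with $\eta=\epsilon/\theta^2<1/2$. The resulting map $L$ has target dimension at most
\[ C_0\theta^4\epsilon^{-2}\big(\mu+4\log(1/\theta)\big)\le5C_0\theta^3t=5C_0\kappa\theta^2k\le\dim V, \]
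so we may regard it as a map into $V$. Output $\tilde x_i=z_i'+Lz_i''\in\R^d$. Since $U\perp V$,
\[ \big|\norm{\tilde x_i-\tilde x_j}^2-\norm{z_i-z_j}^2\big|\le\eta\norm{z_i''-z_j''}^2\le7\epsilon\norm{z_i-z_j}^2 . \]
This proves Theorem~\ref{thm:main}.\qed

\subsection{Approximate Nearest Neighbors}

This subsection proves Theorem~\ref{thm:ann}. We need a fast projection, which we assemble from standard components~\cite{AC09,DKS10}.

\begin{lemma}\label{lmm:fastjl}
For every $m\le d$ there is a random linear map $G:\R^d\to\R^m$ that can be applied in time $\tilde O(d)$, such that every unit vector $x$ satisfies $\E\norm{Gx}^2=1$ and
\[ \Pr\big[|\norm{Gx}^2-1|>\epsilon\big]\le2e^{-c\epsilon^2m}+n^{-C}, \]
where $C$ is any desired constant.
\end{lemma}
\begin{proof}
Let $\ell$ be a large constant multiple of $\log(nd)$. Pad $x$ with zeros, to the least dimension that is a power of two and is at least $d\ell^2$. Apply random signs and the normalized Hadamard transform, obtaining a unit vector $w$. By Hoeffding's inequality, with high probability $w_l^2\le1/(m\ell)$ for all $l$. Assign the coordinates independently and uniformly to $m$ buckets. By the Chernoff bound, with high probability every bucket $B$ has mass $\sum_{l\in B}w_l^2\le2/m$. For each bucket output $\sum_{l\in B}g_lw_l$, where the $g_l$ are independent standard Gaussians. Given $w$ and the buckets, $\norm{Gx}^2$ is a sum of independent $\chi_1^2$ variables weighted by the masses. Bernstein's inequality completes the proof.
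\end{proof}

\paragraph{Sketching algorithm.}
Use the tree of Lemma~\ref{lmm:tree}. Fix a large constant $A$, a constant $A'$ that is large in terms of $A$, and a small constant $\kappa\le1/10$. The number of coordinates we need for a pair of rank $N$ is
\[ K(N)=\min\big\{d,\ A\epsilon^{-2}\log\max\{N,1/\delta\}\big\}. \]
Let $J$ be the largest integer with $2^{-J}K(n)\ge K(2)$, so that $0\le J\le\log\log n$. For $b=0,\ldots,J$ define
\begin{gather*}
m_b=\lceil2^{-b}K(n)\rceil,\qquad
S_b=\begin{cases}A'(1+t^*/m_b)^{3/2}&b<J,\\ A'\log^{3/2}n&b=J,\end{cases}\\
\theta_b=\kappa\min\big\{1,\sqrt{m_b/t^*}\big\},\qquad\gamma_b=\theta_b/(16S_b).
\end{gather*}
Block $b$ is a run of Step~3 with precision $\gamma_b$ and a map $G_b:\R^d\to\R^{m_b}$. This map is the identity if $m_b=d$, and is given by Lemma~\ref{lmm:fastjl} otherwise. Write $y_i^b$ and $E_{ij}^b$ for the vectors and estimates of block $b$.

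\paragraph{Query algorithm.}
Given $i\ne j$, find the smallest $b$ such that
\begin{equation}\label{eq:test}
\norm{y_i^b-y_j^b}\ge R_{ij}/(2S_b),
\end{equation}
and return $\tilde d_{ij}=(E_{ij}^b)^{1/2}$. If there is no such $b$, return $0$.

\paragraph{Analysis.}
Let $\rho_{ij}^b=\norm{G_b(x_i-x_j)}$. By Lemma~\ref{lmm:error},
\begin{equation}\label{eq:close}
\big|\norm{y_i^b-y_j^b}-\rho_{ij}^b\big|\le4\gamma_bR_{ij}=\theta_bR_{ij}/(4S_b)\le R_{ij}/(40S_b).
\end{equation}
Condition on the tree and the maps. Lemma~\ref{lmm:conc} applies, with $\theta=\theta_b$, to every triple $(i,j,b)$ with $\rho_{ij}^b\ge R_{ij}/(4S_b)$. Since $\epsilon^2m_b/\theta_b^2\ge\kappa^{-2}\log n$, with high probability all these triples satisfy
\begin{equation}\label{eq:rounded}
E_{ij}^b=(1\pm\epsilon)(\rho_{ij}^b)^2 .
\end{equation}
By~\eqref{eq:close}, they include every triple that passes the test~\eqref{eq:test}.

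Now remove the conditioning and fix $i$. For $j\ne i$, let $b(j)\le J$ be the largest $b$ with $2^{-b}K(n)\ge K(N_{ij})$. It depends only on $X$. We claim that with probability at least $1-\delta/4$,
\begin{equation}\label{eq:projected}
(\rho_{ij}^b)^2=(1\pm\epsilon)D_{ij}\qquad\text{for all }j\ne i\text{ and all }b\le b(j).
\end{equation}
Let $M_j=\max\{N_{ij},1/\delta\}$. Only blocks with $m_b<d$ can fail, and for these $m_b\ge2^{b(j)-b}A\epsilon^{-2}\log M_j$. For large $A$, the terms $2e^{-c\epsilon^2m_b}$ of Lemma~\ref{lmm:fastjl} therefore sum over $b\le b(j)$ to at most $M_j^{-6}\le\delta/(8N_{ij}^2)$. The $l$-th nearest neighbor of $x_i$ has rank at least $l+1$, so $\sum_jN_{ij}^{-2}\le1$. The terms $n^{-C}$ contribute at most $\delta/8$ in total, and the claim follows.

Next, the conclusion of Lemma~\ref{lmm:tree} implies $\st(i,j)\le S_{b(j)}$. This is clear if $b(j)=J$. Otherwise,
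\[ K(N_{ij})>2^{-b(j)-1}K(n)\ge K(2). \]
This forces $N_{ij}>1/\delta$, and hence $A\epsilon^{-2}\log N_{ij}\ge K(N_{ij})\ge m_{b(j)}/4$. So $d_0/\log N_{ij}\le4At^*/m_{b(j)}$, and the bound on the stretch follows from the choice of $A'$.

With probability at least $1-\delta/2$, the conclusion of Lemma~\ref{lmm:tree} holds together with~\eqref{eq:rounded} and~\eqref{eq:projected}. Then for every $j\ne i$,
\[ \rho_{ij}^{b(j)}\ge0.7\norm{x_i-x_j}\ge0.7R_{ij}/S_{b(j)}. \]
By~\eqref{eq:close}, block $b(j)$ passes the test. The query thus uses some block $b\le b(j)$. For that block, \eqref{eq:rounded} and~\eqref{eq:projected} give $\tilde d_{ij}=(1\pm\epsilon)\norm{x_i-x_j}$.

We turn to the size. The tree is stored once. Since $\E\norm{G_b(x_v-x_{p(v)})}\le2r_v$, Lemma~\ref{lmm:size} shows that a block $b<J$ takes $O(m_b\log(2+t^*/m_b))$ expected bits per point. This includes $\sigma_v$, because the expression is at least $\log(2+t^*)\ge\log(1/\epsilon)$. Block $J$ obeys the same bound with an additional $O(m_J\log\log(4n))$ bits, where $m_J=O(\min\{d,\epsilon^{-2}\log(1/\delta)\})$. As $m_b=O(2^{-b}k^*)$,
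\[ \sum_bm_b\log(2+t^*/m_b)=O\Big(\sum_{b\ge0}2^{-b}k^*\big(b+\log(2+t^*/k^*)\big)\Big)=O(F^*). \]
This is the claimed size in expectation. We restart whenever the size exceeds twice this bound, which at most doubles the failure probability.

If $\delta\ge2^{-\sqrt{\log n}}$, then $x=\min\{d,\epsilon^{-2}\log(1/\delta)\}$ satisfies $x\le k^*$ and $t^*/x\ge\sqrt{\log n}$. Hence $x\log\log(4n)=O(x\log(2+t^*/x))=O(F^*)$.

The construction and unpacking times follow from Lemmas~\ref{lmm:size}, \ref{lmm:tree} and~\ref{lmm:fastjl}. A query reads $O(k^*)$ coordinates, and two chains of length $O(\log\Phi)$.\qed

\subsection{Lower Bound}

This subsection proves Theorem~\ref{thm:lower}. The first family of instances uses close pairs to encode labels and scales, in the spirit of~\cite{IW17,IW22}. The second follows~\cite{AK17,LN17} in using fixed points to read the positions of free points. We arrange it to have small aspect ratio and to cover all $\epsilon$.

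In both families the input is determined by a random tuple $Z=(Z_1,\ldots,Z_h)$. Each $Z_l$ takes at most $Q$ values, and is determined by valid estimates of the distances from one point. By Fano's inequality, its entropy given the sketch and the random coins of the scheme is at most $1+\frac12\log Q$. The length $s$ of the sketch therefore satisfies
\begin{equation}\label{eq:fano}
s\ge H(Z)-h\big(1+\tfrac12\log Q\big).
\end{equation}
We also use that a ball of radius $rN^{1/m}$ in $\R^m$ contains $N$ points at mutual distances at least $r$, one of which is its center. Indeed, the balls of radius $r$ around a maximal such set cover it.

\paragraph{Labels and scales.}
Let $h=\lfloor n/2\rfloor$ and $W=\Phi/(12n^{1/d})$. Fix $n-h$ points, called \emph{sites}, at mutual distances at least $5W$ in a ball of radius $5Wn^{1/d}$. Match the other $h$ points to the first $h$ sites by a uniformly random permutation. Displace each of them from its site in a fixed direction, by an independent length that is uniform among the $L$ powers of $1+5\epsilon$ in $[1,W]$. All distances lie in $[1,\Phi]$.

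Let $Z_l$ consist of the site and the length of the $l$-th displaced point. The site is the one with the smallest estimated distance from that point. The estimate also determines the length, since $(1+\epsilon)/(1-\epsilon)<1+5\epsilon$. Here $Q=hL$ and $H(Z)=\log(h!L^h)\ge h\log(Q/e)$. We have $L\ge(\ln W)/(5\epsilon)$, so $Q\ge2^{10}$ if the constant in the theorem is large. Since $\log\Phi\le\log W+\log(12n)$, the bound~\eqref{eq:fano} gives
\begin{equation}\label{eq:first}
s\ge\tfrac h4\log Q=\Omega\big(n(\log n+\log(1/\epsilon)+\log\log\Phi)\big).
\end{equation}

\paragraph{Positions.}
It remains to prove $s=\Omega(nF)$. Fix a small constant $\kappa\le1/32$. If $k<1/\kappa$, then $F=O(\log(2+t))$ and~\eqref{eq:first} suffices. Otherwise let
\[ b=\min\{\lfloor\kappa k\rfloor,\lceil\lambda/3\rceil\},\qquad g=\lfloor\kappa k/b\rfloor,\qquad m=gb\in[\kappa k/2,\kappa k]. \]
Split the coordinates of $\R^m\subseteq\R^d$ into $g$ groups of size $b$. Let $\norm{v}_*$ be the largest Euclidean norm of the restriction of $v$ to a group. The \emph{landmarks} are the origin and, for each group, a maximal $\frac12$-separated subset of the unit sphere in its coordinates. By maximality, for every $v$ there is a landmark $u$ with $\langle u,v\rangle\ge\frac12\norm{v}_*$. By a volume bound, the number of landmarks is $a\le g5^b+1$. Thus $a+1\le7^m$. Also $5^b\le5\cdot2^\lambda\le15n/k$, so $a\le16\kappa n\le n/2$.

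Choose $a$ centers in the ball of radius $21$ in $\R^m$, at distance at least $3$ from each other and from the origin. A \emph{gadget} consists of the landmarks and of $a$ \emph{free} points, one in the unit ball around each center. Its distances lie in $[1/2,44]$.

Suppose the same estimates of the distances to the landmarks are valid for two positions $x,x'$ of a free point. Then $|\norm{x-u}^2-\norm{x'-u}^2|=O(\epsilon)$ for every landmark $u$. Subtracting the case $u=0$ gives $|\langle u,x-x'\rangle|=O(\epsilon)$. Hence $\norm{x-x'}_*\le C_1\epsilon$, for an absolute constant $C_1$.

Let $\mathcal Q$ be a maximal subset of the Euclidean unit ball of $\R^m$ whose $\norm{\cdot}_*$-distances exceed $C_1\epsilon$. The volume $\omega_m$ of this ball satisfies $\omega_m^{1/m}=\Theta(m^{-1/2})$. Therefore
\[ Q=|\mathcal Q|\ge\frac{\omega_m}{(C_1\epsilon)^m\omega_b^g}\ge\Big(\frac{c_1b}{\epsilon^2m}\Big)^{m/2}, \]
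where $c_1>0$ does not depend on $\kappa$.

Take $n$ sites at mutual distances at least $50$ in a ball of radius $50n^{1/d}$ in $\R^d$. Place a gadget at $\lfloor n/(2a)\rfloor$ of them, and single points at other sites until there are $n$ points. After scaling by $2$, all distances lie in $[1,\Phi]$. There are $h\ge n/4$ free points. Let their offsets $Z_l$ from their centers be independent and uniform in $\mathcal Q$. Valid estimates from a free point determine its offset. If $Q\ge8$, then~\eqref{eq:fano} gives $s\ge(n/24)\log Q$.

If $b=\lceil\lambda/3\rceil$, then $b\ge\mu/9$ by~\eqref{eq:params}. For small $\kappa$ we get $c_1b/(\epsilon^2m)\ge c_1t/(9\kappa k)\ge64t/k$. So $Q\ge8$ and $\log Q=\Omega(F)$, as required.

Otherwise $b=m=\lfloor\kappa k\rfloor$ and $k=O(\log n)$. Then
\[ F\le2k\log(1/\epsilon)+k\log(2+\mu/k)\le2k\log(1/\epsilon)+O(\log n). \]
If $\epsilon>c_1/64$, this is $O(\log n)$, and~\eqref{eq:first} suffices. If $\epsilon\le c_1/64$, then $Q\ge(64/\epsilon)^{m/2}$, so $s=\Omega(nk\log(1/\epsilon))$. Together with~\eqref{eq:first}, this gives $s=\Omega(nF)$.\qed

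\end{document}
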